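# A short proof of the second-order correction to Einstein's viscosity formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gérard-Varet and Hillairet proved that the mean $\phi^2$-coefficient of the effective viscosity of a well-separated suspension, when it exists, is the limit of an explicit pair sum. They also proved that this sum converges for every stationary ergodic hard-core point process. We give short, self-contained proofs of both theorems. The first follows from expanding one square in $L^2$. The second follows from the mean value formula for biharmonic functions and Lévy's continuity theorem.

## 1. Statements and previous work

### 1.1 The viscosity coefficient

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\mathbb R^3)$, and $Dv$ for the symmetric gradient. Let
$$\mathcal E=\{Dv:\ v\in L^6,\ \nabla v\in L^2,\ \operatorname{div}v=0\}.$$
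Since $\|\nabla v\|^2=2\|Dv\|^2$ for such $v$, this is a closed subspace of the symmetric matrix fields in $L^2$. Let $P$ be the orthogonal projection onto it.

Fix a trace-free symmetric matrix $S$, a bounded open set $\mathcal O$, and a bounded probability density $f$ vanishing outside $\mathcal O$. For each $N$, let $x_1,\dots,x_N$ lie in a fixed compact set and satisfy
$$|x_i-x_j|\ge cN^{-1/3}\qquad(i\ne j),\tag{1}$$
with $c>0$ fixed. The particles are the balls $B_i=B(x_i,a)$. Their radius is determined by the volume fraction $\phi$ through
$$\lambda:=\tfrac{4\pi}{3}Na^3=\phi|\mathcal O|.$$

Let $u_N$ be the Stokes flow of viscosity $\mu$ around these rigid, force-free and torque-free particles, with $u_N-Sx\to0$ at infinity. Put $\Omega=\bigcup B_i$, and let $\mathcal E_0$ consist of the elements of $\mathcal E$ that vanish on $\Omega$. The usual weak formulation, written for $e_N=Du_N-S$, is
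$$e_N\in\mathcal E,\qquad e_N=-S\ \text{ on }\Omega,\qquad e_N\perp\mathcal E_0.\tag{2}$$

Let $u_{\rm eff}$ be the Stokes flow without particles, with the same condition at infinity, whose viscosity tensor $\mu'$ equals $\mu$ outside $\mathcal O$ and satisfies
$$\mu'=\mu+\tfrac52\mu|\mathcal O|f\,\phi+\mu_2\phi^2+o(\phi^2)\quad\text{in }L^\infty(\mathcal O).\tag{3}$$
With $T=\mu'/\mu-\mathrm{Id}$, its weak formulation for $e_{\rm eff}=Du_{\rm eff}-S$ is
$$e_{\rm eff}=-P\big[T(S+e_{\rm eff})\big].\tag{4}$$

Set $\nu_2=|\mathcal O|^{-1}\int_{\mathcal O}\mu_2$ and
$$\mathcal V_N=\frac{75|\mathcal O|}{16\pi}\Big(\frac1{N^2}\sum_{i\ne j}g_S(x_i-x_j)-\langle g_S*f,f\rangle\Big),\qquad g_S=-S:D\Big(\frac{(Sx\cdot x)\,x}{|x|^5}\Big).$$
The derivative is taken in the sense of distributions, as in [GH].

**Theorem A.** *There is $\psi\in C_c^\infty(\mathbb R^3;\mathbb R^3)$, independent of $N$ and $\phi$, such that, as $\phi\to0$ and uniformly in $N$,*
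$$\tfrac12\int(u_N-u_{\rm eff})\cdot\Delta\psi=\phi^2|\mathcal O|\big(\mathcal V_N-\mu^{-1}\nu_2S:S\big)+o(\phi^2).\tag{5}$$
*In particular, suppose that for every bounded open $U$ there is $s\in\mathbb R$ with $\limsup_N\|u_N-u_{\rm eff}\|_{H^s(U)}=o(\phi^2)$. Then $\mathcal V_N$ converges, and*
$$\nu_2S:S=\mu\lim_{N\to\infty}\mathcal V_N.$$

The second assertion is [GH, Theorem 1.1]. That paper also assumes that $\mathcal O$ is smooth, that $f\in C^1(\overline{\mathcal O})$, and that $N^{-1}\sum\delta_{x_i}\rightharpoonup f$. Our proof does not use these assumptions.

### 1.2 The limit for point processes

Let $\Lambda\subset\mathbb R^3$ be a stationary ergodic point process of intensity $m>0$. Assume that its points are almost surely at mutual distance at least $c_0$, where we may take $c_0\le1$. Uniformly translated periodic sets are included. A random field is called *stationary* if it is a translation-covariant function of $\Lambda$.

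The point stresslet and its pressure are
$$G(x)=-\frac3{8\pi}\frac{(Sx\cdot x)\,x}{|x|^5},\qquad p_G(x)=-\frac3{4\pi}\frac{Sx\cdot x}{|x|^5}.$$
They solve $-\Delta G+\nabla p_G=\operatorname{div}(S\delta_0)$ and $\operatorname{div}G=0$. Let $G^\alpha$ equal $G$ outside $B(0,\alpha)$ and, inside, the homogeneous Stokes solution with the same boundary values.

Consider solutions of
$$-\Delta H+\nabla p=\operatorname{div}\Big(S\sum_{z\in\Lambda}\delta_z\Big),\qquad\operatorname{div}H=0,\tag{6}$$
and put $H^\alpha=H+\sum_{z\in\Lambda}(G^\alpha-G)(\cdot-z)$. We require each $\nabla H^\alpha$ to be stationary, with mean zero and finite second moment. The *renormalized energy* is
$$\mathcal W(\nabla H)=\lim_{\alpha\to0}\Big(\frac{m\kappa}{\alpha^3}-\mathbb E|\nabla H^\alpha|^2\Big),\qquad\kappa=\int_{B(0,1)}|\nabla G^1|^2+\frac3{10\pi}|S|^2.\tag{7}$$
In [GH] it is first defined by averages over large cubes, which is the same by the ergodic theorem. Our $\Lambda$ is their $-\Lambda$.

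**Theorem B.** *Such a field $H$ exists, its gradient is unique, and the limit (7) exists. Take $f=1_{\mathcal O}/|\mathcal O|$ and*
$$\{x_1,\dots,x_N\}=\{x\in\varepsilon\Lambda:\ B(x,\varepsilon)\subset\mathcal O\}.$$
*Then, almost surely,*
$$\lim_{\varepsilon\to0}\mathcal V_N=\frac{25}{2m^2}\,\mathcal W(\nabla H).$$

This is [GH, Theorem 5.1], here with no regularity assumption on $\partial\mathcal O$. In Section 5 we also recover the periodic and random formulas of [GH] for the limit.

### 1.3 Previous proofs, and what is new

The simplest proofs of these two statements known to us are the original ones.

- For Theorem A, [GH] construct a two-step approximation by the method of reflections and evaluate its boundary stresses. They control the error by a discrete Calderón–Zygmund inequality in $\ell^q$, $q>2$, together with the $L^q$ Korn and Bogovskii estimates. The remainder is $O(\phi^{7/3})$.
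- Theorem B takes up most of Sections 3–5 of [GH]. The proof uses vortex-patch regularity estimates near $\partial\mathcal O$, a renormalized energy at finite $N$, and a homogenization argument with boundary terms.

Gérard-Varet and Mecherbet [GM] later proved a converse to Theorem A, reusing the same Calderón–Zygmund lemma and renormalized energy. Höfer [Hö] obtained optimal rates for the method of reflections, using orthogonal projections and Calderón–Zygmund theory. Duerinckx and Gloria [DG1] and Gérard-Varet [GV] treat less separated suspensions by cluster expansions. Their results concern stationary ensembles, whereas Theorem A concerns arbitrary arrays. For conductivity, [DG2] gives a short proof of the first-order formula, and [Pe] treats dilated processes.

**What is new is the two proofs.**

1. Theorem A is reduced to the exact identity (15), whose remainder is the square of a norm. An $L^2$ bound is therefore enough, and the only singular integral estimate needed is $\|P\|\le1$. The remainder improves to $O(\phi^{8/3})$. There is no second reflection, no boundary stress computation and no $L^q$ theory.
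2. For Theorem B we smear each point with a *signed* radial kernel of zero second moment. This leaves every pair interaction exactly unchanged. The limit then follows from weak convergence of spectral measures, without solving any equation. The field $H$ is needed only to express the answer in the form (7).

Several ingredients are classical. Lemma 1 is Eshelby's uniformity property [Es]. Identity (15) is a Hashin–Shtrikman bound [HS] with its defect retained. Comparing a sum with an integral over enlarged balls comes from [HW] and [GH]. Smearing charges goes back to Onsager [On]. The passage to a spectral measure is Wiener's [Wi], and is close to Tartar's use of H-measures [Ta]. For spectral measures and Coulomb energies, see [HL].

No result of these papers is used below. Besides elementary Fourier analysis, we use only the textbook facts listed at the start of Section 4.

## 2. The projection

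Put $K=-2DG$, in the sense of distributions, and $k=S:K$. Recall that $G_i=\sum_{j,l}S_{jl}\partial_j\mathcal U_{il}$, where $\mathcal U=\frac1{8\pi}(I\Delta-\nabla^2)|x|$ is the Oseen tensor. Thus the entries of $G$ and $K$ are linear combinations of third and fourth derivatives of $|x|$, respectively. Since $\Delta^2|x|=-8\pi\delta_0$, both are smooth and biharmonic away from $0$. The kernel $K$ is homogeneous of degree $-3$.

Write $n=\xi/|\xi|$ and $b=Sn-(Sn\cdot n)n$. The equation for $G$ gives $\hat G=ib/|\xi|$. Hence
$$\widehat{\nabla G}=-b\otimes n,\qquad\hat K=b\otimes n+n\otimes b,\qquad q:=\hat k=2|b|^2.\tag{8}$$
We give these symbols the value $0$ at $\xi=0$.

Let $h\in L^2$ be real and compactly supported. The field $v=G*h$ solves the Stokes equation with source $\operatorname{div}(Sh)$. That is, $Dv\in\mathcal E$ and $2Dv+Sh\perp\mathcal E$. Therefore
$$P(Sh)=K*h,\qquad Q(h):=\|P(Sh)\|^2=\langle k*h,h\rangle=(2\pi)^{-3}\int q\,|\hat h|^2.\tag{9}$$
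Since $g_S=-\frac{4\pi}3k$, we have
$$\mathcal V_N=\frac{25|\mathcal O|}4\Big(Q(f)-\frac1{N^2}\sum_{i\ne j}k(x_i-x_j)\Big).\tag{10}$$

On the unit sphere, $n\otimes n$ has mean $\frac13I$ and $(Sn\cdot n)\,n\otimes n$ has mean $\frac2{15}S$. So $\hat K$ has spherical mean $\frac23S-\frac4{15}S=\frac25S$. By Plancherel's theorem,
$$\int h\,P(Sh)=\tfrac25\|h\|^2S\qquad\text{for radial }h.\tag{11}$$

**Lemma 1.** *For every ball $B$, one has $P(S1_B)=\frac25S$ in $B$.*

*Proof.* Centre $B$ at $0$. The function $|\cdot|*1_B$ is radial and has constant bilaplacian in $B$, so it is a polynomial of degree four there. Hence $K*1_B$ is constant in $B$. Taking $h=1_B$ in (11) gives the constant. ∎

## 3. Proof of Theorem A

We first need a divergence-free cutoff. In Lemma 2 and Proposition 3, $C$ denotes an absolute constant.

**Lemma 2.** *Let $v$ be smooth and divergence-free near $\overline{B(0,2a)}$. There is a divergence-free $\tilde v\in C_c^\infty(B(0,2a))$ with $D\tilde v=Dv$ on $B(0,a)$ and*
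$$\sup|D\tilde v|\le C\sup_{B(0,2a)}\big(|Dv|+a|\nabla Dv|\big).$$

*Proof.* Scale to $a=1$. Subtract a rigid motion so that $v(0)=0$ and $\nabla v(0)=Dv(0)$. Since
$$\partial_j\partial_lv_i=\partial_j(Dv)_{il}+\partial_l(Dv)_{ij}-\partial_i(Dv)_{jl},$$
the right side of the claimed bound controls $\|v\|_{C^2(B(0,2))}$. The field $\Phi(x)=\int_0^1v(tx)\times tx\,dt$ satisfies
$$\operatorname{curl}\Phi=\int_0^1\partial_t\big(t^2v(tx)\big)\,dt=v.$$
Take $\tilde v=\operatorname{curl}(\theta\Phi)$, with a fixed $\theta\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$. ∎

**Proposition 3.** *Suppose that $|x_i-x_j|\ge4d$ for $i\ne j$, and that $a\le d/2$. Then the solution $e$ of (2) satisfies*
$$\Big|\,\|e\|^2-\frac52\lambda|S|^2+\frac{25}4\frac{\lambda^2}{N^2}\sum_{i\ne j}k(x_i-x_j)\Big|\le C|S|^2Na^8d^{-5}.$$

*Proof.* By scaling we may take $d=1$ and $|S|=1$.

*Step 1: the strain created by the other particles.* For $0<t\le1$, let $\tau_t=S\sum_j1_{B(x_j,t)}$. By (9) and Lemma 1,
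$$P\tau_t=\tfrac25S+r_i^t\ \text{ on }B(x_i,t),\qquad r_i^t(x):=\sum_{j\ne i}\int_{B(x_j,t)}K(x-y)\,dy.\tag{12}$$
Put $A_i=\sum_{j\ne i}K(x_i-x_j)$. If $x\in B(x_i,1)$ and $y\in B(x_j,1)$, then $x-y$ is within $\frac12|x_i-x_j|$ of $x_i-x_j$. Also $|\nabla K(x)|\le C|x|^{-4}$, and $\sum_{j\ne i}|x_i-x_j|^{-4}\le C$ by separation. Hence
$$\big|r_i^t-\tfrac{4\pi}3t^3A_i\big|+|\nabla r_i^t|\le Ct^3\quad\text{on }B(x_i,1).\tag{13}$$
For $t=1$, (12) and (13) give $|A_i|\le C(1+|P\tau_1|)$ on $B(x_i,1)$. Square this, integrate over these disjoint balls, and use $\|P\tau_1\|^2\le\|\tau_1\|^2=\frac{4\pi}3N$. We obtain
$$\sum_i|A_i|^2\le CN.\tag{14}$$

*Step 2: expanding a square.* Write $\tau=\tau_a$ and $r_i=r_i^a$, and set
$$w=e+\tfrac52P\tau.$$
By (2), $\langle e,P\tau\rangle=\langle e,\tau\rangle=-\lambda$. By (12),
$$\|P\tau\|^2=\langle\tau,P\tau\rangle=\tfrac25\lambda+\sum_i\int_{B_i}S:r_i.$$
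Expanding $\|w\|^2$ therefore gives
$$\boxed{\ \|e\|^2=\frac52\lambda-\frac{25}4\sum_{i\ne j}\int_{B_i}\int_{B_j}k(x-y)\,dy\,dx+\|w\|^2.\ }\tag{15}$$

Apply Taylor's formula to $k$ at $x_i-x_j$. The linear terms integrate to zero, so each double integral equals
$$(\lambda/N)^2k(x_i-x_j)+O\big(a^8|x_i-x_j|^{-5}\big).$$
These errors add up to $O(Na^8)$.

*Step 3: the remainder.* Both $e$ and $P\tau$ are orthogonal to $\mathcal E_0$, the latter because $\tau$ vanishes outside $\Omega$. So $w\perp\mathcal E_0$. Consequently $\|w\|\le\|\tilde w\|$ for every $\tilde w\in\mathcal E$ that agrees with $w$ on $\Omega$.

By (2) and (12), $w=\frac52r_i$ on $B_i$. Moreover $r_i=Dv_i$, where $v_i=-2\sum_{j\ne i}G*1_{B_j}$ is smooth and divergence-free near $\overline{B(x_i,1)}$. Apply Lemma 2 to $v_i$ on $B(x_i,2a)$ and take $\tilde w=\frac52\sum_iD\tilde v_i$. The supports are disjoint, so (13) and (14) give
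$$\|w\|^2\le Ca^3\sum_ia^6(1+|A_i|)^2\le CNa^9.\qquad∎$$

**Proof of Theorem A.** Choose $\theta\in C_c^\infty$ equal to $1$ on a ball that contains $\mathcal O$ and all the particles, for all $N$ and all $\phi\le1$. Then $\psi=\frac13\operatorname{curl}(\theta\,Sx\times x)$ is divergence-free and equals $Sx$ on that ball. Define
$$J(u)=\tfrac12\int(u-Sx)\cdot\Delta\psi=-\langle Du-S,D\psi\rangle.$$

*The suspension.* Since $e_N+D\psi\in\mathcal E_0$, (2) gives $J(u_N)=\|e_N\|^2$. By (1), Proposition 3 applies with $d=\frac c4N^{-1/3}$ once $\phi$ is below a threshold independent of $N$. It yields, uniformly in $N$,
$$J(u_N)=\frac52\lambda|S|^2-\frac{25}4\frac{\lambda^2}{N^2}\sum_{i\ne j}k(x_i-x_j)+O(\phi^{8/3}).$$

*The effective fluid.* The tensor $T$ vanishes outside $\mathcal O$, and $T=\frac52\lambda f+O(\phi^2)$ in $L^\infty$. Thus (4) gives first $\|e_{\rm eff}\|=O(\phi)$, and then
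$$e_{\rm eff}=-\tfrac52\lambda P(Sf)+O(\phi^2)\quad\text{in }L^2.$$
Pairing (4) with $D\psi$ and using (3), we get
$$J(u_{\rm eff})=\int_{\mathcal O}T(S+e_{\rm eff}):S=\frac52\lambda|S|^2+\frac{\phi^2|\mathcal O|}{\mu}\,\nu_2S:S-\frac{25}4\lambda^2Q(f)+o(\phi^2).$$

Subtracting the two expansions and using (10) proves (5).

Finally, take $U\supset\operatorname{supp}\psi$. The left side of (5) is at most $C_{s,\psi}\|u_N-u_{\rm eff}\|_{H^s(U)}$ in absolute value. Under the hypothesis of the theorem,
$$\limsup_N\big|\mathcal V_N-\mu^{-1}\nu_2S:S\big|$$
therefore tends to $0$ with $\phi$. It does not depend on $\phi$, so it is zero. ∎

## 4. Proof of Theorem B

We use three standard facts.

**(E) Ergodic theorem** [JKO, Chapter 7]. If $Y$ is a stationary field with $\mathbb E|Y|<\infty$, then almost surely $\int_UY(x/\varepsilon)\,dx\to|U|\,\mathbb EY$ for all bounded measurable $U$.

**(S) Spectral theorem for the translation group.** A stationary field $Y$ with finite second moment has a finite positive spectral measure $\sigma_Y$, defined by
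$$\mathbb E\,Y(y)\overline{Y(0)}=\int e^{iy\cdot\xi}\,d\sigma_Y(\xi).$$
If $\mathbb EY=0$, ergodicity gives $\sigma_Y(\{0\})=0$. Every bounded Borel symbol $\beta$ defines a stationary field $\beta(-i\nabla)Y$, with mean $\beta(0)\mathbb EY$ and second moment $\int|\beta|^2d\sigma_Y$. This calculus is linear and multiplicative in $\beta$. For $\varphi\in C_c^\infty$, the symbol $\hat\varphi$ acts as convolution with $\varphi$.

**(L) Lévy's continuity theorem**, combined with the portmanteau theorem. Suppose the Fourier transforms of finite positive measures $\sigma_j$ converge pointwise to that of a finite measure $\sigma$. Then $\int\beta\,d\sigma_j\to\int\beta\,d\sigma$ for every bounded Borel $\beta$ that is continuous $\sigma$-almost everywhere.

### Step 1: exact smearing

Let $\eta=c_0/4$. Choose a real radial $\rho\in C_c^\infty(B(0,\eta))$ with
$$\int\rho=1,\qquad\int|x|^2\rho=0.$$
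For example, take $\rho=\frac{32}3\rho_0(2\,\cdot)-\frac13\rho_0$, where $\rho_0$ is a radial mollifier supported in $B(0,\eta)$.

The mean of a biharmonic function $h$ over $\partial B(x,t)$ is $h(x)+\frac{t^2}6\Delta h(x)$. Hence
$$\rho*h(x)=h(x)\quad\text{whenever $h$ is biharmonic in }B(x,\eta).\tag{16}$$
In particular, $\rho*\rho*k=k$ outside $B(0,2\eta)$, while $\rho*\rho*k(0)=Q(\rho)$.

Set $F_\varepsilon(x)=\sum_i\rho((x-x_i)/\varepsilon)$. By (9) and the homogeneity of $k$,
$$Q(F_\varepsilon)=N\varepsilon^3Q(\rho)+\varepsilon^6\sum_{i\ne j}k(x_i-x_j).\tag{17}$$

### Step 2: the limit

The field
$$X=\sum_{z\in\Lambda}\rho(\cdot-z)-m$$
is stationary with mean zero. It is bounded and Lipschitz, with deterministic bounds. Let $\sigma$ be its spectral measure, and put $X_\varepsilon=1_{\mathcal O}X(\cdot/\varepsilon)$. All limits in this step hold almost surely.

Let $\sigma_\varepsilon$ be the image of $(2\pi)^{-3}|\hat X_\varepsilon|^2d\xi$ under $\xi\mapsto\varepsilon\xi$. Since $|\mathcal O\setminus(\mathcal O-\varepsilon y)|\to0$,
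$$\int e^{iy\cdot\xi}\,d\sigma_\varepsilon=\int X_\varepsilon(x+\varepsilon y)X_\varepsilon(x)\,dx=\int_{\mathcal O}X\Big(\frac x\varepsilon+y\Big)X\Big(\frac x\varepsilon\Big)\,dx+o(1).$$
By (E), this tends to $|\mathcal O|\int e^{iy\cdot\xi}d\sigma$ for all rational $y$. By the Lipschitz bound, it does so for all $y$.

The symbol $q$ is bounded, homogeneous of degree zero, and continuous away from $0$. Since $\sigma(\{0\})=0$, (L) gives
$$Q(X_\varepsilon)=\int q\,d\sigma_\varepsilon\longrightarrow|\mathcal O|\int q\,d\sigma.$$

The function $F_\varepsilon$ is uniformly bounded and vanishes outside $\mathcal O$. It equals $m+X_\varepsilon$ at distance more than $2\varepsilon$ from $\mathcal O^c$. Hence $\|F_\varepsilon-m1_{\mathcal O}-X_\varepsilon\|\to0$. Also $X_\varepsilon\rightharpoonup0$ in $L^2$, by (E). As $Q$ is a bounded quadratic form on $L^2$, it follows that
$$N\varepsilon^3=\int F_\varepsilon\to m|\mathcal O|,\qquad Q(F_\varepsilon)\to m^2Q(1_{\mathcal O})+|\mathcal O|\int q\,d\sigma.$$
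Inserting these limits into (17) and (10) gives
$$\boxed{\ \lim_{\varepsilon\to0}\mathcal V_N=\frac{25}{2m^2}\,W,\qquad W:=\frac12\Big(mQ(\rho)-\int q\,d\sigma\Big).\ }\tag{18}$$

This proves the convergence. It remains to construct $H$ and to check that $W=\mathcal W(\nabla H)$.

### Step 3: the field $H$

Let $\beta=-b\otimes n$ be the first symbol in (8), which is real and even. By (S), the field $\Xi=\beta(-i\nabla)X$ is stationary with mean zero, and
$$\mathbb E|\Xi|^2=\tfrac12\int q\,d\sigma.$$
The symbol $\beta$ has zero trace, its rows are parallel to $\xi$, and $(\beta+S)\xi$ is parallel to $\xi$. Apply (S) with a countable dense set of test functions $\varphi$. We find that, almost surely, $\Xi$ has zero trace, its rows are curl-free, and $\operatorname{div}(\Xi+SX)$ is curl-free. Thus $\Xi=\nabla\tilde H$, where $\tilde H\in H^1_{\rm loc}$ solves
$$-\Delta\tilde H+\nabla\tilde p=\operatorname{div}\Big(S\sum_{z\in\Lambda}\rho(\cdot-z)\Big),\qquad\operatorname{div}\tilde H=0.$$

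The field $\tilde G=\rho*G$ solves the Stokes equation with source $\operatorname{div}(S\rho)$. By (16), it equals $G$ outside $B(0,\eta)$, and the same holds for the pressures. Therefore
$$H=\tilde H+\sum_{z\in\Lambda}(G-\tilde G)(\cdot-z)$$
solves (6). Moreover,
$$H^\alpha=\tilde H+\sum_{z\in\Lambda}\zeta(\cdot-z),\qquad\zeta:=G^\alpha-\tilde G.$$
The field $\zeta$ is in $H^1$, divergence-free and compactly supported. So $\nabla H^\alpha$ is stationary, with finite second moment and with mean $m\int\nabla\zeta=0$.

For two such solutions, $\nabla(H_1-H_2)$ is stationary, with mean zero and finite second moment. It is biharmonic, because $H_1-H_2$ solves the homogeneous Stokes equation. Its spectral measure is thus carried by $\{0\}$, and so vanishes by (S). This proves uniqueness. In particular, $\nabla H$ is the field considered in [GH].

### Step 4: the energy of $H$

Integration by parts gives
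$$\int_{|x|>1}|\nabla G|^2=-\int_{|n|=1}G\cdot(\partial_rG-p_Gn)=\frac9{16\pi^2}\int_{|n|=1}(Sn\cdot n)^2=\frac3{10\pi}|S|^2.$$
By scaling, $\|\nabla G^\alpha\|^2=\kappa\alpha^{-3}$. By (8) and (9), $\|\nabla\tilde G\|^2=\frac12Q(\rho)$.

Let $\alpha\le\eta$, so that $\zeta$ vanishes outside $B(0,\eta)$. For $z\in\Lambda$, the fields $\tilde H(\cdot+z)$ and $\tilde G$ solve the same Stokes equation in $B(0,2\eta)$. Testing with $\zeta$ gives
$$\int\nabla\tilde H(\cdot+z):\nabla\zeta=\langle\nabla\tilde G,\nabla\zeta\rangle.$$
Consequently,
$$\int_{B(z,\eta)}\big(|\nabla H^\alpha|^2-|\nabla\tilde H|^2\big)=\|\nabla(\tilde G+\zeta)\|^2-\|\nabla\tilde G\|^2=\frac\kappa{\alpha^3}-\frac12Q(\rho).$$

The integrand vanishes outside these disjoint balls. Integrate it over the cube $\square_R=(-R/2,R/2)^3$ and take expectations. By stationarity, the balls meeting $\partial\square_R$ contribute $O(R^2)$. Dividing by $R^3$ and letting $R\to\infty$, we obtain
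$$\mathbb E|\nabla H^\alpha|^2-\frac12\int q\,d\sigma=\frac{m\kappa}{\alpha^3}-\frac m2Q(\rho).$$
So the expression in (7) equals $W$ for every $\alpha\le\eta$. Together with (18), this proves Theorem B. ∎

## 5. Explicit formulas

Let $G_L$ be the $L\mathbb Z^3$-periodic, mean-zero Stokes solution with source $\operatorname{div}(S\sum_{z\in L\mathbb Z^3}\delta_z)$.

**Corollary.** *In the setting of Theorem B, the following hold.*

*(i) If $\Lambda=\{a_1,\dots,a_M\}+L\mathbb Z^3$, with the $a_i$ distinct modulo $L\mathbb Z^3$, then*
$$\lim\mathcal V_N=\frac{25L^3}{2M^2}\Big(\sum_{i\ne j}S:\nabla G_L(a_i-a_j)+M\,S:\nabla(G_L-G)(0)\Big).$$

*(ii) In general, almost surely and in $L^1$,*
$$\lim\mathcal V_N=\frac{25}{2m^2}\lim_{L\to\infty}\frac1{L^3}\sum_{z\ne z'\in\Lambda\cap\square_{L-1}}S:\nabla G_L(z-z').$$
*If $\Lambda$ has a two-point density $\varrho_2(z-z')$, the sum may thus be replaced by its expectation,*
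$$\iint_{\square_{L-1}\times\square_{L-1}}S:\nabla G_L(z-z')\,\varrho_2(z-z')\,dz\,dz'.$$

*(iii) If the law of $\Lambda$ is rotation invariant, then $\lim\mathcal V_N=\frac52|S|^2$.*

Parts (i) and (ii) are [GH, Propositions 5.4 and 5.6]. Part (iii) is proved in [GM] under additional technical conditions.

*Proof.* (i) Periodic functions satisfy (E) for every translate, so (18) holds for $\Lambda$ itself, with $m=M/L^3$. We have
$$k_L:=-2S:\nabla G_L=L^{-3}\sum_\xi q(\xi)e^{i\xi\cdot x},\qquad\sigma=L^{-6}\sum_\xi\Big|\hat\rho(\xi)\sum_je^{-i\xi\cdot a_j}\Big|^2\delta_\xi,$$
where $\xi$ runs over $\frac{2\pi}L\mathbb Z^3\setminus\{0\}$. The kernel $k_L$ is biharmonic off $L\mathbb Z^3$, and $k_L-k$ is biharmonic in $B(0,L)$. So (16) gives
$$L^3\int q\,d\sigma=\sum_{i,j}\rho*\rho*k_L(a_i-a_j)=\sum_{i\ne j}k_L(a_i-a_j)+M(k_L-k)(0)+MQ(\rho).$$
Hence
$$W=L^{-3}\Big(\sum_{i\ne j}S:\nabla G_L(a_i-a_j)+M\,S:\nabla(G_L-G)(0)\Big),\tag{19}$$
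which proves (i).

(ii) The periodic set $\Lambda_L=(\Lambda\cap\square_{L-1})+L\mathbb Z^3$ is $c_0$-separated. Its smeared density $\sum_{z\in\Lambda_L}\rho(\cdot-z)$ agrees with that of $\Lambda$ on $\square_{L-2}$. By (E), as in Step 2, its mean and covariance over a period converge almost surely to $m$ and to the covariance of $X$. By (L), $W(\Lambda_L)\to W$.

These numbers are bounded by a deterministic constant, so they also converge in $L^1$. Now apply (19) to $\Lambda_L$. The last term contributes $O(L^{-3})$, because $M=O(L^3)$ and $\nabla(G_L-G)(0)=L^{-3}\nabla(G_1-G)(0)$.

(iii) The measure $\sigma$ is rotation invariant and has no atom at $0$. Its mass is $\mathbb EX^2=m\|\rho\|^2-m^2$, because the bumps $\rho(\cdot-z)$ have disjoint supports. Since $q$ has spherical mean $\frac25|S|^2$,
$$\int q\,d\sigma=\tfrac25|S|^2\big(m\|\rho\|^2-m^2\big).$$
By (11), $Q(\rho)=\frac25|S|^2\|\rho\|^2$. Thus $W=\frac15m^2|S|^2$, and (18) gives the claim. ∎
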